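\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\gz}{g^{\Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}

\begin{document}

\title{A short solution of the Cauchy problem for parallel spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammann, Moroianu and Moroianu proved that a real analytic generalized Killing spinor extends to a parallel spinor for a unique germ of metric in one dimension higher. We give a short proof of this theorem. Only the tangential part of the Einstein equation is solved, and a pointwise inequality for the spin curvature then shows that the spinor extends. Neither the constraint equations nor the second Bianchi identity are used. Uniqueness is obtained among all smooth metrics.
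\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the solution of the Cauchy problem for Riemannian metrics with parallel spinors. The known general proof first constructs a Ricci-flat metric and afterwards looks for the spinor. We show that it is easier to obtain the spinor first, and Ricci-flatness as a consequence.

\subsection*{The extension problem}
Let $(M^n,g)$ be a hypersurface with unit normal $\nu$ in a Riemannian spin manifold $\Z$. Write $\n$ for the Levi-Civita and spin connections of $\Z$, and $\n^g$ for those of $M$. The Weingarten tensor is $W(X):=-\n_X\nu$. As in \cite[Section 3]{bgm}, we identify $\Sigma M$ with $\Sigma\Z|_M$ for even $n$ and with $\Sigma^+\Z|_M$ for odd $n$. The Clifford product of $M$ becomes $X\bullet\psi=\nu\cdot X\cdot\psi$, and the spinorial Gauss formula reads
\begin{align}\label{gauss}
\n_X\psi=\n^g_X\psi-\tfrac12W(X)\bullet\psi,&&\forall\ X\in TM.
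\end{align}
Parallel spinors on $\Z$ therefore restrict to solutions of
\begin{align}\label{gks}
\n^g_X\psi=\tfrac12W(X)\bullet\psi,&&\forall\ X\in TM.
\end{align}
A solution of \eqref{gks} for some symmetric $W$ is called a \emph{generalized Killing spinor}. B\"ar, Gauduchon and Moroianu \cite{bgm} raised the following question:
\begin{quote}{\em
Does every generalized Killing spinor arise by restricting a parallel spinor to a hypersurface?}
\end{quote}

For smooth data the answer is negative \cite{bryant,amm}, and for analytic data it is positive. To state the result, we identify $M$ with $\{0\}\times M$, and call an open neighborhood of $M$ in $\R\times M$ a \emph{tube} if it meets every line $\R\times\{x\}$ in an interval. Every neighborhood of $M$ contains a tube. Tubes carry the spin structure induced from $M$.

\begin{theorem}[{Ammann--Moroianu--Moroianu \cite[Theorem 1.1]{amm}}]\label{main}
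Let $(M^n,g)$ be an analytic Riemannian spin manifold and $W$ an analytic symmetric endomorphism field on $M$. Let $\psi$ be a solution of \eqref{gks} which is non-trivial on each component of $M$.
\begin{enumerate}[{\rm (a)}]
\item On some tube $\Z$ there is an analytic metric $\gz=dt^2+g_t$, with $g_0=g$, for which $\psi$ extends to a parallel spinor.
\item If $h=dt^2+h_t$ is a smooth metric on a tube $\Z'$, with $h_0=g$, for which $\psi$ extends to a parallel spinor, then $h=\gz$ on $\Z\cap\Z'$.
\end{enumerate}
\end{theorem}

The non-triviality of $\psi$ is implicit in the statement in \cite{amm}. It is needed only for (b), which is clearly false for $\psi=0$.

\subsection*{Earlier proofs}
Explicit ambient metrics were found by B\"ar \cite{baer} for Killing spinors, by Friedrich \cite{friedrich} for surfaces, and in \cite{bgm} when $W$ is a Codazzi tensor. In dimensions $5$, $6$ and $7$ the problem was studied through differential forms by Hitchin \cite{hitchin}, Conti and Salamon \cite{cs} and Bryant \cite{bryant}.

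The general existence proof in \cite{amm} has four steps. First, the Einstein constraint equations for $(g,W)$ are derived from \eqref{gks}. Second, a Ricci-flat metric is provided by Koiso's theorem \cite{koiso}, whose proof combines the Cauchy--Kovalevskaya theorem with the propagation of the constraints. Third, the second Bianchi identity is used to build a linear system for three spinor-valued tensors, which is shown to have only the zero solution. Fourth, a holonomy argument makes the extension global. For uniqueness among smooth Einstein metrics, \cite{amm} refers to the unique continuation theorems of Biquard \cite{biquard} and Anderson and Herzlich \cite{ah}. The generalization to Killing spinors and to indefinite metrics by Conti and Segnan Dalmasso \cite{csd} follows the same plan, with a linear system for two tensors in the third step.

\subsection*{The new argument}
We solve only the equations $\Ric(X,Y)=0$ for $X,Y$ tangent to the slices $t=\mathrm{const}$, which is possible for arbitrary analytic $g$ and $W$. We then extend $\psi$ to a spinor $\Psi$ by parallel transport along $\nu=\pa_t$. The key point is Lemma \ref{key}: although nothing is known yet about $\Ric(\nu,\cdot)$, the spin curvature satisfies
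\[
|R(\nu,X)\Psi|\le\sum_{i=1}^n|R(e_i,X)\Psi|,
\]
where $X$ is tangent to the slice and $\{e_i\}$ is an orthonormal frame of the slice. The left-hand side involves the normal derivative of $\n\Psi$, and the right-hand side involves only tangential derivatives. Hence $\n\Psi$ vanishes to infinite order along $M$, and thus everywhere. Of the four steps above, only the application of the Cauchy--Kovalevskaya theorem remains. For uniqueness, we use the analyticity of Ricci-flat metrics \cite{dk} and an argument with ordinary differential equations in place of unique continuation.

Several ingredients are borrowed. The form of the metric and the parallel transport of $\psi$ come from \cite{bgm}, and the evolution equation is the one used in \cite{koiso}. The Clifford contraction \eqref{ricci} is applied to $\Psi$ in \cite{amm} as well, but only after the metric is known to be Ricci-flat. In Lorentzian signature, Lischewski \cite{lischewski} also proves that a spinor is parallel starting from a reduced Einstein equation. He couples it to the Dirac equation and controls the errors by a wave equation. Our uniqueness proof treats the Gauss and Weingarten formulas as in the classical proof of Bonnet's theorem. What appears to be new is the inequality above, and its use to bypass the constraints.

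\section{The tangential Einstein equation}

Let $\gz=dt^2+g_t$ be a metric on a tube $\Z$, with Ricci tensor $\Ric$. The integral curves of $\nu:=\pa_t$ are unit speed geodesics. Vectors orthogonal to $\nu$ are called \emph{horizontal}. For horizontal $X,Y$, the Weingarten tensors $W_t:=-\n\nu$ of the slices and the Ricci tensor are given by \cite[Section 4]{bgm}:
\begin{align}
g_t(W_tX,Y)&=-\tfrac12\dot g_t(X,Y),\label{wt}\\
\Ric(X,Y)&=\Ric^{g_t}(X,Y)+2g_t(W_tX,W_tY)+\tfrac12\tr(W_t)\,\dot g_t(X,Y)-\tfrac12\ddot g_t(X,Y).\label{rict}
\end{align}
We shall consider the equation
\begin{align}\label{tang}
\Ric(X,Y)=0&&\text{for all horizontal }X,Y.
\end{align}

\begin{prop}\label{ck}
Let $(M,g)$ be an analytic Riemannian manifold and $W$ any analytic symmetric endomorphism field on $M$. On some tube there is an analytic metric $dt^2+g_t$ satisfying \eqref{tang}, with $g_0=g$ and $W_0=W$. Two such analytic metrics agree on the intersection of their tubes.
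\end{prop}

\begin{proof}
By \eqref{wt} and \eqref{rict}, the problem reads, in an analytic chart of $M$ and in matrix notation,
\begin{align}\label{evol}
\ddot g_t=2\Ric^{g_t}+\dot g_t\,g_t^{-1}\dot g_t-\tfrac12\tr(g_t^{-1}\dot g_t)\,\dot g_t,&&g_0=g,&&\dot g_0=-2g(W\cdot,\cdot).
\end{align}
The right-hand side of the equation is an analytic function of $g_t$, $\dot g_t$ and the first two derivatives of $g_t$ along $M$. This is a second order system in Cauchy--Kovalevskaya form with analytic initial data. By the Cauchy--Kovalevskaya theorem \cite[Chapter 1]{folland}, each point of $M$ has a neighborhood $V$ such that an analytic, positive definite solution exists on $(-\varepsilon,\varepsilon)\times V$ for some $\varepsilon>0$.

Differentiating \eqref{evol} in $t$ determines recursively all $t$-derivatives of a solution at $t=0$. Two analytic solutions thus agree on every vertical interval through $M$ on which both are defined. This proves the last assertion. It also shows that the local solutions fit together on the union of their domains, which is a tube.
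\end{proof}

Recall that the solutions of an analytic ordinary differential equation depend analytically on time, initial values and parameters, wherever they are defined. We will use the following standard consequence twice.

\begin{lemma}\label{ode}
Let $u$ be a smooth vector-valued function on an open subset of $\R^n$ such that $\pa_iu=G_i(x,u)$ for $i=1,\dots,n$, where the $G_i$ are analytic near the graph of $u$. Then $u$ is analytic.
\end{lemma}

\begin{proof}
Place the origin at any given point of the domain. For small $x$, the function $v(s):=u(sx)$ solves $v'=\sum_ix^iG_i(sx,v)$ on $[0,1]$, with $v(0)=u(0)$. So $u(x)=v(1)$ is analytic in the parameter $x$.
\end{proof}

\section{Extension of the spinor}

Our conventions are $X\cdot X=-|X|^2$ and $R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$. Clifford multiplication by a unit vector is an isometry of $\Sigma\Z$. The spin curvature $R(X,Y)$ is skew-Hermitian, because the spin connection is metric. We also need the classical identity \cite[p.~16]{bfgk}
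\begin{align}\label{ricci}
\sum_{a=0}^ne_a\cdot R(e_a,X)\varphi=\tfrac12\Ric(X)\cdot\varphi,&&\forall\ X\in T_z\Z,\ \forall\ \varphi\in\Sigma_z\Z,
\end{align}
valid for every orthonormal basis $e_0,\dots,e_n$ of $T_z\Z$.

\begin{lemma}\label{key}
Assume that $\gz$ satisfies \eqref{tang}, and let $\nu,e_1,\dots,e_n$ be an orthonormal basis of $T_z\Z$. For every horizontal $X\in T_z\Z$ and every $\varphi\in\Sigma_z\Z$,
\[
|R(\nu,X)\varphi|\le\sum_{i=1}^n|R(e_i,X)\varphi|.
\]
\end{lemma}

\begin{proof}
By \eqref{tang} we have $\Ric(X)=2r\nu$ for some real number $r$, so \eqref{ricci} becomes
\[
\nu\cdot\big(R(\nu,X)\varphi-r\varphi\big)=-\sum_{i=1}^ne_i\cdot R(e_i,X)\varphi.
\]
Since $R(\nu,X)$ is skew-Hermitian, $\operatorname{Re}\langle R(\nu,X)\varphi,r\varphi\rangle=0$. Therefore
\[
|R(\nu,X)\varphi|\le|R(\nu,X)\varphi-r\varphi|\le\sum_{i=1}^n|R(e_i,X)\varphi|.\qedhere
\]
\end{proof}

\begin{theorem}\label{ext}
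Let $\gz=dt^2+g_t$ be an analytic metric satisfying \eqref{tang} on a tube $\Z$ over a spin manifold $M$. Then every smooth section $\psi$ of $\Sigma\Z|_M$ with $\n_X\psi=0$ for all $X\in TM$ extends to a parallel spinor on $\Z$.
\end{theorem}

\begin{proof}
Define $\Psi$ on all of $\Z$ by parallel transport of $\psi$ along the $t$-lines, so that $\n_\nu\Psi=0$. Fix an analytic coordinate ball $V\subset M$, with coordinate fields $\pa_1,\dots,\pa_n$. It is enough to show that the spinors
\[
A_j:=\n_{\pa_j}\Psi,\qquad j=1,\dots,n,
\]
vanish on $\Z_V:=\Z\cap(\R\times V)$.

\subsubsection*{Analyticity}
The Gram--Schmidt process turns $\nu,\pa_1,\dots,\pa_n$ into an analytic orthonormal frame $\nu,e_1,\dots,e_n$ on the contractible set $\Z_V$. A lift of this frame trivializes $\Sigma\Z$, and in this trivialization $\n=d+\omega$ for an analytic matrix-valued $1$-form $\omega$. On $V$ we have $\pa_i\psi=-\omega(\pa_i)\psi$, so $\psi$ is analytic by Lemma \ref{ode}. Since $\Psi$ solves $\pa_t\Psi=-\omega(\nu)\Psi$ with initial value $\psi$, it is analytic on $\Z_V$, and so are the $A_j$.

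\subsubsection*{Vanishing to infinite order}
For a smooth spinor field $\sigma$ on $\Z_V$, write $\sigma=O(t^k)$ if $\pa_t^m\sigma=0$ on $V$ for all $m<k$. This property is preserved by the horizontal derivatives $\n_{\pa_i}$. By Taylor's formula, it is equivalent to a bound $|\sigma|\le C|t|^k$ near each point of $V$.

We claim that $A_1,\dots,A_n$ are $O(t^k)$ for every $k\ge1$. For $k=1$ this is the hypothesis on $\psi$. Assume that it holds for some $k$. Coordinate fields commute and $\n_\nu\Psi=0$, so
\begin{align*}
R(\pa_i,\pa_j)\Psi=\n_{\pa_i}A_j-\n_{\pa_j}A_i,&&R(\nu,\pa_j)\Psi=\n_\nu A_j.
\end{align*}
The first formula gives $R(e_i,\pa_j)\Psi=O(t^k)$, since each $e_i$ is a combination of $\pa_1,\dots,\pa_n$ with smooth coefficients. The second formula and Lemma \ref{key} then give $\n_\nu A_j=O(t^k)$. Hence
\[
\pa_tA_j=\n_\nu A_j-\omega(\nu)A_j=O(t^k).
\]
As $A_j$ vanishes on $V$, we get $A_j=O(t^{k+1})$, which proves the claim.

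On each vertical interval of $\Z_V$, the function $A_j$ is thus analytic with zero Taylor series at $t=0$. It follows that $A_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (a)}]
Let $\gz$ be the metric given by Proposition \ref{ck} for the data $(g,W)$. Its Weingarten tensor along $M$ is $W$, so \eqref{gauss} and \eqref{gks} yield $\n_X\psi=0$ for all $X\in TM$. Theorem \ref{ext} now provides the parallel extension.
\end{proof}

\begin{remark}
Once $\Psi$ is parallel, \eqref{ricci} gives $\Ric(X)\cdot\Psi=0$ for all $X\in T\Z$. Since $\Psi$ has no zeros, $\gz$ is Ricci-flat. The constraint equations on $M$, and their validity on all other slices, are thus consequences of the proof. Note also that Lemma \ref{key} uses the definiteness of the metric, so the argument does not cover the indefinite cases treated in \cite{csd}.
\end{remark}

\section{Uniqueness among smooth metrics}

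Proposition \ref{ck} already gives uniqueness among analytic metrics. To pass to smooth ones, we use the following regularity theorem, on which \cite{amm} also relies.

\begin{theorem}[{DeTurck--Kazdan \cite[Theorem 5.2]{dk}}]\label{dtk}
A smooth Ricci-flat Riemannian manifold has an analytic atlas, compatible with its smooth structure, in which the metric is analytic.
\end{theorem}

In dimension at least $3$ the atlas consists of harmonic charts. In dimension $2$ the metric is flat and one takes Euclidean charts. On a tube, this atlas need not be analytically compatible with the product atlas of $\R\times M$. We show that it is, if the Cauchy data are analytic.

\begin{prop}\label{reg}
Let $h=dt^2+h_t$ be a smooth Ricci-flat metric on a tube $\Z'$ over an analytic manifold $M$. If $g:=h_0$ and the Weingarten tensor $W$ of $M$ are analytic, then $h$ is analytic for the product atlas.
\end{prop}

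\begin{proof}
Let $N$ denote $\Z'$ equipped with the atlas of Theorem \ref{dtk}, and let $F:\Z'\to N$ be the identity map. It is smooth, and it suffices to show that it is analytic. Put $f:=F(0,\cdot)$ and $\xi:=\pa_tF(0,\cdot)$. Then $f$ is an isometric embedding of $(M,g)$ with unit normal $\xi$ and Weingarten tensor $W$.

Choose analytic charts of $M$ and $N$, and let $\Gamma$ and $\bar\Gamma$ be the Christoffel symbols of $g$ and $h$ in these charts. Both are analytic. The Gauss and Weingarten formulas read
\begin{align*}
\pa_i(\pa_jf)&=-\bar\Gamma_f(\pa_if,\pa_jf)+\sum_k\Gamma_{ij}^k\,\pa_kf+g(W\pa_i,\pa_j)\,\xi,\\
\pa_i\xi&=-\bar\Gamma_f(\pa_if,\xi)-\sum_kW_i^k\,\pa_kf.
\end{align*}
They express every first derivative of $u:=(f,\pa_1f,\dots,\pa_nf,\xi)$ as an analytic function of $(x,u)$. By Lemma \ref{ode}, $f$ and $\xi$ are analytic. The $t$-lines are geodesics, so
\[
F(t,x)=\exp_{f(x)}\big(t\,\xi(x)\big)
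\]
on all of $\Z'$. The exponential map of $(N,h)$ is analytic on its domain, because the geodesic equation is analytic. Hence $F$ is analytic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (b)}]
Let $\Phi$ be a parallel spinor on $(\Z',h)$ extending $\psi$. It has locally constant length, and $\psi$ is non-trivial on each component of $M$, so $\Phi$ has no zeros. By \eqref{ricci}, $h$ is Ricci-flat and in particular satisfies \eqref{tang}. Let $W'$ be the Weingarten tensor of $M$ in $(\Z',h)$. From \eqref{gauss} and \eqref{gks} we get $(W-W')(X)\bullet\psi=0$ for all $X\in TM$, whence $W'=W$. Proposition \ref{reg} shows that $h$ is analytic, and Proposition \ref{ck} then gives $h=\gz$ on $\Z\cap\Z'$.
\end{proof}

\end{document}
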